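\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examplecont}{Example (continued)}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{Local Exchangeability by Leaving One Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local exchangeability---under which moving observations to nearby covariates
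changes their joint law only slightly---implies that the observations are
independent draws from a smooth measure-valued process. We give a short proof
of this theorem of Campbell, Syed, Yang, Jordan and Broderick. The underlying
measure at a covariate is the conditional law of the observation there given
all of the others. Its values are weak $L^2$ limits of indicators of nearby
observations, and conditional independence, smoothness and uniqueness each
follow from this fact in a few lines. The proof uses no martingales,
concentration inequalities or separability, and it gives a stronger smoothness
bound. We also show that the converse half of the theorem is false as
originally stated, and that the stronger bound makes it an exact equivalence.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in\cT}$ be a family of observations indexed by covariates.
When $\cT=\N$ and the law of $X$ is unaffected by finite permutations,
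de Finetti's theorem provides a random probability measure given which the
observations are independent and identically distributed. \citet{CSYJB} asked
what remains of this structure when a permutation may change the law, by an
amount controlled by how far it moves the covariates. They called this property
\emph{local exchangeability}. Their main theorem provides a unique family of
random probability measures $G=(G_t)_{t\in\cT}$, varying smoothly with $t$,
given which the $X_t$ are independent with laws $G_t$.

Their proof perturbs a classical argument. It extends the symmetry to infinite
sets of covariates and shifts the process along a rapidly converging Cauchy
sequence. Conditional independence then comes from reverse martingale
convergence, a Wasserstein stability estimate for conditional expectations, and
a lemma of \citet{Aldous85} that turns equality in distribution into almost sure
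equality. Smoothness takes two further martingale limits, and uniqueness takes a
law of large numbers derived from Hoeffding's inequality.

In this work, we replace all of these tools with one observation. Define $G_t$ as
the conditional law of $X_t$ given every other observation. If distinct
covariates $t_n$ approach $t$, then local exchangeability says almost directly
that
\begin{equation}\label{eq:key}
  \ind_A(X_{t_n})\longrightarrow G_t(A)\qquad\text{weakly in }L^2
\end{equation}
for each measurable set $A$. A limit is unaffected by the removal of finitely
many terms, so $G$ can be recovered after deleting any finite set of
observations. This is all that conditional independence requires. The symmetry
is only ever applied to move a single observation.

The original statement also needs a correction. It asserts an equivalence, and
its ``if'' direction fails for a process taking three values. We prove
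everything else in that statement, under a weaker assumption on $\cT$ and with a
stronger bound on $G$, and we prove the ``if'' direction for the stronger bound.
Sections~\ref{sec:defn} and~\ref{sec:rep} give the definitions and the theorem.
Section~\ref{sec:weak} gives the counterexample and identifies exactly which
processes the original condition describes. Section~\ref{sec:examples} contains
two further examples. All proofs are in the appendix.

\subsection{Related work}

The closest work is \citet{CSYJB}, to which the definition and the theorem are
due; our references are to its arXiv version. We know of no other proof of the
theorem and no earlier correction, and we use none of the results of that paper.

Our ingredients have precedents. For exactly exchangeable sequences,
\citet{FGP21} base a categorical proof of de Finetti's theorem on the
conditional law of the first coordinate given the others, which they show to be
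shift invariant. Obtaining a random measure from weak limits of functions of a
sequence is the idea behind the limit random measures of \citet{Aldous77} and
\citet{BR85}. Weak limits of shifts also appear in noncommutative de Finetti
theory \citep{Kostler10,DVR26}. Proving conditional independence by replacing
one factor at a time is standard; see \citet{Aldous85} and \citet{Kallenberg05}
for the classical theory. What we add is that the leave-one-out law and the weak
limit coincide under an approximate symmetry, and that this identity yields the
entire representation.

\section{Local exchangeability}

\subsection{Definition}\label{sec:defn}

Throughout, the $X_t$ take values in a standard Borel space $(\cX,\Sigma)$, and
$d:\cT\times\cT\to[0,1]$ is a \emph{premetric}: it is symmetric and vanishes on
the diagonal. No triangle inequality is assumed. For probability measures we
write $\tv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and for random elements $\tv$ is the
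distance between their laws. Given $T\subset\cT$ and $\pi:T\to\cT$, put
$X_T=(X_t)_{t\in T}$ and $X_{\pi,T}=(X_{\pi(t)})_{t\in T}$.

\begin{definition}[\citealp{CSYJB}]\label{def:le}
Call $X$ \emph{locally exchangeable} with respect to $d$ when
\[
  \tv(X_T,X_{\pi,T})\le\sum_{t\in T}d(t,\pi(t))
\]
holds for all finite $T\subset\cT$ and all injective $\pi:T\to\cT$.
\end{definition}

\begin{example}\label{ex:two}
Our running example has two groups of observations. Let
$\cT=\{0,1\}\times\N$, and for $\lambda\in[0,1]$ let
\[
  d_\lambda\big((i,n),(j,n')\big)=\lambda|i-j|.
\]
Draw $\theta_0,\theta_1$ independently and uniformly from $\{1,2,3\}$, and set
$X_{(i,n)}=\theta_i$. Take $T=\{(0,1),(0,2)\}$, and let $\pi$ fix $(0,1)$ and send
$(0,2)$ to $(1,1)$. The two coordinates of $X_T=(\theta_0,\theta_0)$ always
agree, while those of $X_{\pi,T}=(\theta_0,\theta_1)$ agree with probability
$1/3$. So $X$ is not locally exchangeable with respect to $d_\lambda$ for any
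$\lambda<2/3$.
\end{example}

\subsection{de Finetti representation}\label{sec:rep}

Since de Finetti's theorem fails for finite sequences, we need infinitely many
observations near each covariate. We assume nothing more.

\begin{definition}\label{def:iso}
The space $(d,\cT)$ has \emph{no isolated points} if for every $t\in\cT$ there
are distinct $t_1,t_2,\ldots\in\cT\setminus\{t\}$ with $d(t_n,t)\to0$.
\end{definition}

\citet{CSYJB} assume \emph{infinite separability}: every $t$ is the limit of a
Cauchy sequence with infinite range, drawn from one fixed countable set. Passing
to a subsequence of distinct terms shows that this implies
Definition~\ref{def:iso}.

Say that a family $G=(G_t)_{t\in\cT}$ of random probability measures on $\cX$
\emph{directs} $X$ if
\begin{equation}\label{eq:ci}
  \P(X_T\in\cdot\mid G)=\prod_{t\in T}G_t\quad\text{a.s., for every finite }T\subset\cT.
\end{equation}
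We consider two smoothness conditions, each imposed for all $s,t\in\cT$:
\begin{align}
  \sup_{A\in\Sigma}\,\E\,|G_s(A)-G_t(A)|&\le d(s,t),\label{eq:weak}\\
  \E\,\tv(G_s,G_t)=\E\,\sup_{A\in\Sigma}|G_s(A)-G_t(A)|&\le d(s,t).\label{eq:strong}
\end{align}
The first is the condition in the original theorem, and the second implies it.
As usual, $G'$ is a \emph{modification} of $G$ if $G'_t=G_t$ a.s.\ for each $t$.

\begin{theorem}\label{thm:main}
Suppose $(d,\cT)$ has no isolated points. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is locally exchangeable with respect to $d$.
\item[(ii)] For all $s,t\in\cT$ and all finite $U\subset\cT\setminus\{s,t\}$,
\begin{equation}\label{eq:one}
  \tv\big((X_s,X_U),(X_t,X_U)\big)\le d(s,t).
\end{equation}
\item[(iii)] $X$ is directed by a process $G$ that satisfies \eqref{eq:strong},
and hence \eqref{eq:weak}.
\end{enumerate}
When they hold, one may take
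\begin{equation}\label{eq:G}
  G_t=\P\big(X_t\in\cdot\mid X_u,\ u\ne t\big),
\end{equation}
and every process that directs $X$ and satisfies \eqref{eq:weak} is a
modification of this one. The implication from (iii) to (i) holds for every
premetric space.
\end{theorem}

Formula \eqref{eq:G} does not involve $d$. As a result, a single premetric is
optimal: the one that \citet{CSYJB} call the \emph{strong canonical premetric}.

\begin{corollary}\label{cor:least}
Suppose $(d,\cT)$ has no isolated points and $X$ is locally exchangeable with
respect to $d$. Then $d_{sc}(s,t)=\E\,\tv(G_s,G_t)$ is the pointwise smallest
premetric with respect to which $X$ is locally exchangeable.
\end{corollary}

\begin{examplecont}
The process in Example~\ref{ex:two} is directed by
$G_{(i,n)}=\delta_{\theta_i}$, and
$\E\,\tv(\delta_{\theta_0},\delta_{\theta_1})=\P(\theta_0\ne\theta_1)=2/3$.
Thus $d_{sc}=d_{2/3}$, and the threshold found above is exact.
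\end{examplecont}

\subsection{The original smoothness condition}\label{sec:weak}

The theorem in \citet[Section~2.2]{CSYJB} also asserts that \eqref{eq:ci} and
\eqref{eq:weak} together imply local exchangeability. The running example
refutes this, without any use of Theorem~\ref{thm:main}.

\begin{examplecont}
The space $(d_\lambda,\cT)$ is infinitely separable, because it is countable and
each group is an infinite set of diameter zero. For $A\subset\{1,2,3\}$ and
$p=|A|/3$,
\[
  \E\,|\delta_{\theta_0}(A)-\delta_{\theta_1}(A)|=2p(1-p)\le 4/9.
\]
So \eqref{eq:ci} and \eqref{eq:weak} hold with $d=d_{4/9}$. Since $4/9<2/3$, the
process is not locally exchangeable with respect to this premetric.
\end{examplecont}

The gap in the original argument is in the comparison of two product measures
one factor at a time. That comparison evaluates $G_t-G_{\pi(t)}$ on sections of
an event, taken at points drawn from the other factors. These sections depend on
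$G$, whereas \eqref{eq:weak} controls only sets chosen in advance.

The original condition does characterize a symmetry, namely the one in which
only a single bit of the moved observation is revealed.

\begin{proposition}\label{prop:weak}
Suppose $(d,\cT)$ has no isolated points. Then $X$ is directed by a process
satisfying \eqref{eq:weak} if and only if, for all $A\in\Sigma$, $s,t\in\cT$ and
finite $U\subset\cT\setminus\{s,t\}$,
\begin{equation}\label{eq:bit}
  \tv\big((\ind_A(X_s),X_U),(\ind_A(X_t),X_U)\big)\le d(s,t).
\end{equation}
\end{proposition}

When $\cX$ has two points, \eqref{eq:weak} and \eqref{eq:strong} coincide, and
Theorem~\ref{thm:main} gives the original equivalence unchanged. A
counterexample therefore needs at least three values.

\section{Examples}\label{sec:examples}

We illustrate the two ways in which Theorem~\ref{thm:main} is stronger than the
original representation.

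\subsection{The gap between the smoothness conditions}

No universal constant factor repairs the original converse. Keep $\cT$ and
$d_\lambda$ from Example~\ref{ex:two}, let $\cX=\{1,\dots,m\}\times\{-1,1\}$, and
let $\xi_1,\dots,\xi_m$ be independent uniform signs. Let $X$ be directed by
\[
  G_{(i,n)}=\frac1m\sum_{k=1}^m\delta_{(k,\,(-1)^i\xi_k)}.
\]
For $s$ in group $0$, $t$ in group $1$ and $A\subset\cX$,
\[
  G_s(A)-G_t(A)=\frac1m\sum_{k=1}^m\xi_k\big(\ind_A(k,1)-\ind_A(k,-1)\big),
\]
which has second moment at most $1/m$. Hence \eqref{eq:weak} holds for
$d_\lambda$ with $\lambda=m^{-1/2}$. But $G_s$ and $G_t$ have disjoint supports,
so \eqref{eq:strong} holds with equality for $d_1$. By Theorem~\ref{thm:main} and
Corollary~\ref{cor:least}, $X$ is locally exchangeable with respect to
$d_\lambda$ only when $\lambda=1$.

\subsection{Partial exchangeability with uncountably many groups}

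Let $\cT=\mathbb{R}\times\N$ and $d((x,n),(x',n'))=\ind[x\ne x']$. Here local
exchangeability means invariance under finite permutations within the groups
$\{x\}\times\N$. A countable set meets only countably many groups, so this space
is not infinitely separable. It has no isolated points, however, and
Theorem~\ref{thm:main} gives the expected representation, with
$G_{(x,n)}=G_{(x,1)}$ a.s.\ for all $x$ and $n$.

\section{Discussion}

The representation theorem rests on the fact that one observation can be
replaced by a nearby one at small cost. Through the weak limit \eqref{eq:key},
this approximate statement becomes an exact one about measurability, and so no
errors need to be carried through the proof of conditional independence.

The correction to the converse has limited consequences for the rest of
\citet{CSYJB}. Arguments there that start from a locally exchangeable process
use the direction that stands. The statistical models there are treated by
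bounding $d_{sc}$, which is just what \eqref{eq:strong} asks for. What does not
survive is the claim that the left side of \eqref{eq:weak}, called the
\emph{canonical premetric} there, always governs local exchangeability.
By Corollary~\ref{cor:least}, that role belongs to $d_{sc}$.

\appendix

\section{Proofs}

For finite $S\subset\cT$, let $\cF_{-S}$ be the $\sigma$-algebra generated by
$(X_u)_{u\notin S}$ and the null sets, and write $\cF_{-t}$ for $\cF_{-\{t\}}$.
The textbook facts that we use are collected in Appendix~\ref{app:lem}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To see that (i) implies (ii), apply Definition~\ref{def:le} to $T=U\cup\{s\}$ and
the injection that fixes $U$ pointwise and sends $s$ to $t$. To see that (iii)
implies (i), apply \eqref{eq:ci} to $T$ and $\pi(T)$, followed by
Lemma~\ref{lem:prod} and \eqref{eq:strong}: for measurable $C\subset\cX^T$,
\begin{align*}
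  |\P(X_T\in C)-\P(X_{\pi,T}\in C)|
  &\le\E\,\Big|\Big(\prod_{t\in T}G_t\Big)(C)-\Big(\prod_{t\in T}G_{\pi(t)}\Big)(C)\Big|\\
  &\le\sum_{t\in T}\E\,\tv(G_t,G_{\pi(t)})\le\sum_{t\in T}d(t,\pi(t)).
\end{align*}
Now assume (ii), and let $G_t$ be a regular conditional distribution as in
\eqref{eq:G}.

\medskip\noindent\emph{Step 1: the weak limit.}
Fix $t\in\cT$ and $A\in\Sigma$, and take $(t_n)$ from Definition~\ref{def:iso}.
Let $B\in\sigma(X_U)$, where $U\subset\cT\setminus\{t\}$ is finite. For large $n$
we have $t_n\notin U$, so by \eqref{eq:one},
\[
  \big|\E[\ind_B\ind_A(X_{t_n})]-\E[\ind_BG_t(A)]\big|
  =\big|\P(B,\,X_{t_n}\in A)-\P(B,\,X_t\in A)\big|\le d(t_n,t)\to0.
\]
The indicators of these events $B$ have dense span in $L^2(\cF_{-t})$ by
Lemma~\ref{lem:approx}. The variables $\ind_A(X_{t_n})$ and $G_t(A)$ lie in the
unit ball of that space, so \eqref{eq:key} follows. For any finite $S$, all but
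finitely many of the $\ind_A(X_{t_n})$ lie in the closed subspace
$L^2(\cF_{-S})$, and hence so does their weak limit $G_t(A)$. As $t$ and $A$ were
arbitrary,
\begin{equation}\label{eq:tail}
  \sigma(G)\subset\cF_{-S}\qquad\text{for every finite }S\subset\cT.
\end{equation}

\medskip\noindent\emph{Step 2: conditional independence.}
Let $T$ be finite, $A_t\in\Sigma$ for $t\in T$, and $B\in\sigma(G)$. Then
\[
  \E\Big[\ind_B\prod_{t\in T}\ind_{A_t}(X_t)\Big]=\E\Big[\ind_B\prod_{t\in T}G_t(A_t)\Big].
\]
Indeed, replace $\ind_{A_t}(X_t)$ with $G_t(A_t)=\E[\ind_{A_t}(X_t)\mid\cF_{-t}]$
for one $t$ at a time. Each replacement preserves the expectation, since all the
other factors, whether already replaced or not, are $\cF_{-t}$-measurable by
\eqref{eq:tail}. Rectangles determine finite measures on $\cX^T$, so $G$ directs
$X$.

\medskip\noindent\emph{Step 3: smoothness.}
Fix $s,t\in\cT$ and $A_1,\dots,A_m\in\Sigma$, and let $K$ be the first index $k$
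that maximizes $G_s(A_k)-G_t(A_k)$. By \eqref{eq:tail}, $K$ is
$\cF_{-\{s,t\}}$-measurable. Therefore
\begin{equation}\label{eq:max}
  \E\max_{k\le m}\big(G_s(A_k)-G_t(A_k)\big)=\P(X_s\in A_K)-\P(X_t\in A_K)\le d(s,t).
\end{equation}
The equality is the definition of $G_s$ and $G_t$, applied on each event
$\{K=k\}$. The inequality is an instance of \eqref{eq:one} for any index that is
a function of some $X_U$, with $U\subset\cT\setminus\{s,t\}$ finite. It extends
to $K$ because, by Lemma~\ref{lem:approx}, $K$ agrees with such an index outside
an event of arbitrarily small probability. Now let $A_1,A_2,\dots$ enumerate a
countable algebra generating $\Sigma$. As $m\to\infty$, the maximum in
\eqref{eq:max} increases to $\tv(G_s,G_t)$ by Lemma~\ref{lem:borel}, and bounded
convergence gives \eqref{eq:strong}. This proves (iii).

\medskip\noindent\emph{Step 4: uniqueness.}
Let $G'$ direct $X$ and satisfy \eqref{eq:weak}, and take $t$, $A$, $(t_n)$ as in
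Step~1. By \eqref{eq:ci}, the variables $\ind_A(X_{t_n})-G'_{t_n}(A)$ are
pairwise orthogonal. They are bounded by $1$, so they tend weakly to $0$ by
Bessel's inequality. Moreover,
\[
  \E\big(G'_{t_n}(A)-G'_t(A)\big)^2\le\E\,|G'_{t_n}(A)-G'_t(A)|\le d(t_n,t)\to0.
\]
Hence $\ind_A(X_{t_n})\to G'_t(A)$ weakly, and comparison with \eqref{eq:key}
gives $G'_t(A)=G_t(A)$ a.s. Letting $A$ range over a countable algebra generating
$\Sigma$, we conclude that $G'_t=G_t$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:least}]
The function $d_{sc}$ is a premetric for which (iii) holds, so (i) holds for it
as well. Suppose $X$ is locally exchangeable with respect to another premetric
$d'$. Then (ii) holds for both $d$ and $d'$, and hence for $\min(d,d')$, under
which $\cT$ has no isolated points. Theorem~\ref{thm:main} shows that the process
\eqref{eq:G} satisfies \eqref{eq:strong} for $\min(d,d')$. Thus $d_{sc}\le d'$.
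\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Suppose $G$ directs $X$ and satisfies \eqref{eq:weak}. Given $G$, the two vectors
in \eqref{eq:bit} have product laws that differ only in the first factor, which
is Bernoulli with parameter $G_s(A)$ or $G_t(A)$. By Lemma~\ref{lem:prod}, these
laws are within $|G_s(A)-G_t(A)|$ in total variation. Taking expectations gives
\eqref{eq:bit}.

Conversely, assume \eqref{eq:bit} and define $G$ by \eqref{eq:G}. Step~1 above
examines the moved observation only through $\ind_A$, so Steps~1 and~2 apply
unchanged. The same is true of \eqref{eq:max} with $m=2$, $A_1=A$ and
$A_2=\cX\setminus A$, which then reads $\E\,|G_s(A)-G_t(A)|\le d(s,t)$.
\end{proof}

\section{Technical lemmata}\label{app:lem}

Everything in this section is standard. A sequence $Y_n$ converges \emph{weakly}
to $Y$ in $L^2$ if $\E[ZY_n]\to\E[ZY]$ for all $Z\in L^2$. If the $Y_n$ are
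bounded in norm and lie, along with $Y$, in a closed subspace $H$, it suffices to
check this for a set of $Z$ with dense span in $H$. A closed subspace contains
the weak limits of its sequences, as one sees by taking $Z$ in its orthogonal
complement. For pairwise orthogonal $Y_n$ of norm at most $1$, Bessel's
inequality gives $\sum_n(\E[ZY_n])^2\le\E Z^2$.

\begin{lemma}\label{lem:approx}
Let $\mathcal{A}$ be an algebra of sets, $\mu$ a finite measure on
$\sigma(\mathcal{A})$, and $\epsilon>0$. For each $B\in\sigma(\mathcal{A})$ there
is $B'\in\mathcal{A}$ with $\mu(B\triangle B')<\epsilon$. In particular, every
$\cF_{-S}$-measurable random variable $K$ with values in a finite set agrees,
outside an event of probability less than $\epsilon$, with a measurable function
of $X_U$ taking values in that set, for some finite $U\subset\cT\setminus S$.
\end{lemma}

\begin{proof}
The first claim is \citet[\S13, Theorem~D]{Halmos50}. For the second, use the
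algebra $\bigcup_U\sigma(X_U)$ to approximate each event $\{K=k\}$ by an event
$B_k$, with total error less than $\epsilon$. Choose the first $k$ for which
$B_k$ occurs, or a fixed value if none does.
\end{proof}

\begin{lemma}\label{lem:borel}
A random element of a standard Borel space $(\cX,\Sigma)$ has a regular
conditional distribution given any sub-$\sigma$-algebra. Further, $\Sigma$ is
generated by a countable algebra $\{A_1,A_2,\dots\}$, and for any such algebra
and any probability measures $\mu,\nu$,
\[
  \tv(\mu,\nu)=\sup_k\big(\mu(A_k)-\nu(A_k)\big).
\]
\end{lemma}

\begin{proof}
The first claim is \citet[Theorem~6.3]{Kallenberg02}. A countable base of a
Polish topology inducing $\Sigma$ generates a suitable algebra. The formula
follows from Lemma~\ref{lem:approx} applied to $\mu+\nu$, since the algebra is
closed under complements.
\end{proof}

\begin{lemma}\label{lem:prod}
For probability measures $\mu_1,\dots,\mu_n$ and $\nu_1,\dots,\nu_n$,
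\[
  \tv\Big(\prod_{i=1}^n\mu_i,\prod_{i=1}^n\nu_i\Big)\le\sum_{i=1}^n\tv(\mu_i,\nu_i).
\]
\end{lemma}

\begin{proof}
Change the factors one at a time. By Fubini's theorem, changing $\mu_i$ to
$\nu_i$ alters the measure of a set by an average of $\mu_i-\nu_i$ over its
sections, and so by at most $\tv(\mu_i,\nu_i)$.
\end{proof}

\end{document}
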